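\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{esint}
\usepackage[left=3.1cm,right=3.1cm,top=3.6cm,bottom=3.4cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\mathcal{L}^n}

\begin{document}

\title[A short proof of partial regularity for local minimizers]{A short proof of partial regularity for local minimizers of variational integrals with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{F}(u)=\int_\Omega F(x,u,\nabla u)\dd x$, where $F$ is strongly quasiconvex, has $p$-growth, is $2\beta$-H\"older continuous in $(x,u)$, and lies above a strongly quasiconvex function of the gradient alone. Campos Cordero proved that $\WW^{1,q}$-local minimizers of $\mathcal F$ belonging to $\WW^{1,q}_\loc$ are of class $\CC^{1,\beta}$ on an open set of full measure, under additional hypotheses if $q=\infty$. We prove this theorem by one blow-up argument, in which a truncation of the values of the blown-up maps takes care of the dependence on $u$. The proof uses neither Gehring's lemma nor any Calder\'on--Zygmund or $\mathrm{BMO}$ estimate, and it reaches the exponent $\beta$ in one step. It covers every $q\in[1,\infty]$. For $q=\infty$ it also shows that the hypotheses on the second variation and on the differentiability of $F$ in $u$ can be dropped.
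\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$ be a bounded open set and let $p\geq2$. This paper concerns the functional
\[
\mathcal{F}(u):=\int_\Omega F(x,u,\nabla u)\dd x,\qquad u\in\WW^{1,p}(\Omega,\R^N).
\]
For $q\in[1,\infty]$, one calls $u$ a \textbf{$\WW^{1,q}$-local minimizer} if, for some $\delta>0$,
\begin{equation}\label{eq:locmin}
\mathcal{F}(u)\leq\mathcal{F}(u+\varphi)\quad\text{whenever }\varphi\in\WW^{1,q}_0(\Omega,\R^N)\text{ and }\|\nabla\varphi\|_{\LL^q}<\delta.
\end{equation}
Such a minimizer is called strong if $q<\infty$ and weak if $q=\infty$. We shall use \eqref{eq:locmin} only for variations that have compact support and also belong to $\WW^{1,p}$.

Set $V(z):=(|z|^2+|z|^p)^{1/2}$. Our hypotheses on $F\colon\Omega\times\R^N\times\R^{N\times n}\to\R$ are those of \cite{JCC2021}. The constants $L,\ell,\ell_G,c_H$ are positive, and each inequality is required for all values of the variables in it and all $\varphi\in\WW^{1,p}_0(\Omega,\R^N)$.
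\begin{enumerate}[start=0,label={(H\arabic*)}]
\item\label{H0} $F(x,u,\cdot)$ is of class $\CC^2$, and both $F$ and $F_{zz}$ are jointly continuous.
\item\label{H1} $|F(x,u,z)|\leq L(1+|z|^p)$.
\item\label{H2} $\displaystyle \ell\int_\Omega V(\nabla\varphi)^2\dd x\leq\int_\Omega\big(F(x_0,u_0,z_0+\nabla\varphi)-F(x_0,u_0,z_0)\big)\dd x$.
\item\label{H3} $F(x,u,z)\geq G(z)$ for a continuous function $G$ with
\[
\ell_G\int_\Omega|\nabla\varphi|^p\dd x\leq\int_\Omega\big(G(z_0+\nabla\varphi)-G(z_0)\big)\dd x.
\]
\item\label{H4} For some $\beta\in(0,\frac12)$ and some increasing function $\rho\geq2L$,
\[
|F(x,u,z)-F(y,v,z)|\leq c_H\min\big\{2L,\,\rho(|v|)(|x-y|^2+|u-v|^2)^\beta\big\}(1+|z|^p).
\]
\end{enumerate}

Partial regularity for absolute minimizers of quasiconvex integrals is due to Evans \cite{Eva86}. Evans and Gariepy \cite{EG87} then showed that it can be derived from the strong convergence of a blown-up sequence. Fusco and Hutchinson \cite{FH85}, Giaquinta and Modica \cite{GiaqMod86}, and Acerbi and Fusco \cite{AF87} treated integrands depending on $(x,u)$, with the help of higher integrability of the gradient. Hamburger \cite{Ham07} obtained the optimal H\"older exponent for such integrands by an indirect method. For integrands that are convex in $z$, Schmidt \cite{Sch09} gave a proof that avoids Gehring's lemma and yields the optimal exponent in one step. More recent work includes an elementary harmonic approximation for autonomous integrands \cite{BGIK} and a bound on the dimension of the singular set \cite{DKMS}. In all these results, minimality is available against variations of any size.

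Some form of minimality is needed, since M\"uller and \v{S}ver\'ak \cite{MS03} constructed Lipschitz extremals that are nowhere $\CC^1$. Kristensen and Taheri \cite{KT} found weak local minimizers with the same behaviour. They also proved partial regularity for strong local minimizers in $\WW^{1,q}_\loc$ when $F=F(z)$, and for weak ones whose gradient has small local oscillation. Their theorem was extended to other growth conditions in \cite{ScSc,Irv} and to integrands $F(x,z)$ in \cite{JCC2017}.

Campos Cordero \cite{JCC2021} settled the case $F=F(x,u,z)$ by a direct method. Her proof applies a generalized Gehring lemma twice to reach a reverse H\"older inequality. It then compares $u$ with the solution of a linear Dirichlet problem, using $\LL^q$ and $\mathrm{BMO}$ estimates up to the boundary. For $q=\infty$, this comparison requires a separate theorem on minimality under $\mathrm{BMO}$-small variations. The outcome is a small H\"older exponent, which a second pass through the estimates raises to $\beta$.

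Our purpose is to prove her theorem without these tools. The excess of $u$ on a ball $B(x,r)\subseteq\Omega$ is
\[
E(x,r):=\fint_{B(x,r)}V\big(\nabla u-(\nabla u)_{x,r}\big)^2\dd y .
\]

\begin{theorem}\label{theo:main}
Suppose that $F$ satisfies \ref{H0}--\ref{H4}, that $q\in[1,\infty]$, and that $u\in\WW^{1,p}(\Omega,\R^N)\cap\WW^{1,q}_\loc(\Omega,\R^N)$ satisfies \eqref{eq:locmin}. If $q=\infty$, suppose also that, with the same $\delta$,
\begin{equation}\label{eq:osc}
\limsup_{r\to0}\,\sup_{x\in K}\|\nabla u-(\nabla u)_{x,r}\|_{\LL^\infty(B(x,r))}<\delta\qquad\text{for every compact }K\subset\Omega.
\end{equation}
Then the set
\[
\Omega_0:=\Big\{x\in\Omega:\ \limsup_{r\to0}\big(|(u)_{x,r}|+|(\nabla u)_{x,r}|\big)<\infty\ \text{ and }\ \liminf_{r\to0}E(x,r)=0\Big\}
\]
is open, $\Leb(\Omega\setminus\Omega_0)=0$, and $u\in\CC^{1,\beta}_\loc(\Omega_0,\R^N)$.
\end{theorem}

\begin{remark}
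\upshape
Theorem \ref{theo:main} contains \cite[Theorem 1.2]{JCC2021}, which is stated for $q\geq2$. For $q=\infty$, that theorem requires the oscillation in \eqref{eq:osc} to stay below an unspecified threshold $\delta_0$, and we obtain $\delta_0=\delta$. It also assumes that $F$ is $\CC^2$ in $(u,z)$, that $F_u$ has $p$-growth, and that the second variation at $u$ is strongly positive. We need none of these three assumptions.

The uniformity in \eqref{eq:osc} can be traded for a factor of two. Suppose that at each point $x$ the upper limit of the norm in \eqref{eq:osc} is less than $\delta/2$. Then $K$ is covered by finitely many open balls, on each of which $\nabla u$ is at $\LL^\infty$-distance less than $\delta/2$ from a constant. This implies \eqref{eq:osc}.
\end{remark}

We prove the theorem by blow-up. On a ball with small excess $\lambda^2$, write $u$ as an affine map plus a remainder, and let $w$ be the remainder rescaled to the unit ball. To freeze the variables $(x,u)$, one has to know that $|\nabla w|^p$ does not concentrate where $|w|$ is large. This is the usual task of higher integrability. Hypothesis \ref{H3} seems unsuited to doing it in a blow-up, as is pointed out in \cite{JCC2021}: replacing $F$ by $G$ costs an additive constant, whereas only errors of size $o(\lambda^2)$ are affordable. However, \emph{this constant is paid only where the variation is nonzero}. We therefore use variations that remove the large values of $w$ and vanish where $|w|\leq1$. By Sobolev's inequality, they live on a set of measure $o(\lambda^2)$. Averaging over the level of truncation then excludes concentration (Lemma \ref{lem:tail}).

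The other ingredients are known. The blow-up scheme follows \cite{Eva86,EG87,AF87}. From \cite{KT} we take the ideas that cut-off variations become admissible along the blow-up, under a condition like \eqref{eq:osc} if $q=\infty$, and that strong convergence can be proved without iterating a Caccioppoli inequality. In place of the limit measures used there, we use De Giorgi's device of averaging over disjoint layers \cite{DG75}. Truncating vector-valued maps and averaging over the levels is familiar in the theory of lower semicontinuity and homogenization \cite{FM92,BDV96}. What we add is the use of this truncation, together with \ref{H3}, as a substitute for higher integrability.

Section \ref{sec:prelim} lists the textbook facts that we use. Section \ref{sec:reg} contains the whole proof, for strong and weak local minimizers at once.

\subsection{Notation}
We write $B_r:=B(0,r)$. The mean value of $f$ over a set $U$ is $(f)_U=\fint_Uf$, and $(f)_{x,r}:=(f)_{B(x,r)}$. A \emph{family of $k$ cut-offs between $B_a$ and $B_b$}, where $a<b$, consists of functions $\eta_1,\dots,\eta_k\in\CC^\infty_c(B_b)$ such that $0\leq\eta_i\leq1$, $\eta_i=1$ on $B_a$, and the sets
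\[
S_i:=\{0<\eta_i<1\}
\]
are pairwise disjoint. To obtain one, divide $B_b\setminus B_a$ into $k$ concentric annuli and let $\eta_i$ drop from $1$ to $0$ inside the $i$-th. Note that $\nabla\eta_i=0$ outside $S_i$.

\section{Preliminary results}\label{sec:prelim}

The function $V^2$ is convex, and $V(z+z')^2\leq2^{p-1}(V(z)^2+V(z')^2)$. By Jensen's inequality it follows that, for every constant $\xi$,
\begin{equation}\label{eq:mean}
\fint_UV(f-(f)_U)^2\dd x\leq2^p\fint_UV(f-\xi)^2\dd x.
\end{equation}
In particular,
\begin{equation}\label{eq:trivial}
E(x,\tau r)\leq2^p\tau^{-n}E(x,r)\qquad\text{for }0<\tau\leq1.
\end{equation}

By translation and scaling, the integral inequalities in \ref{H2} and \ref{H3} hold with $B_1$ in place of $\Omega$. A quasiconvex function is convex in each matrix entry, so \ref{H1} and \ref{H2} give the standard bound \cite[Lemma 5.2]{Giusti}
\begin{equation}\label{eq:Fz}
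|F_z(x,u,z)|\leq c(n,N,p,L)(1+|z|^{p-1}).
\end{equation}
Applying \ref{H2} to $t\phi$, dividing by $t^2$ and letting $t\to0$, we see that each of the forms $\A=F_{zz}(x_0,u_0,z_0)$ satisfies
\begin{equation}\label{eq:elliptic}
\int_{B_1}\A[\nabla\phi,\nabla\phi]\dd y\geq2\ell\int_{B_1}|\nabla\phi|^2\dd y\qquad\text{for all }\phi\in\CC^\infty_c(B_1,\R^N).
\end{equation}

Apart from the inequalities of Poincar\'e and Sobolev and Rellich's theorem, we need two classical results. Both can be found in \cite[Chapter III]{Gia}; see also \cite[Chapters 2 and 10]{Giusti}.

\begin{theorem}[Systems with constant coefficients]\label{theo:linear}
Let $\A$ be a symmetric bilinear form on $\R^{N\times n}$ satisfying \eqref{eq:elliptic} and $|\A|\leq\Lambda$. Suppose that $v\in\WW^{1,2}(B_{3/4},\R^N)$ and that $\int\A[\nabla v,\nabla\phi]\dd y=0$ for all $\phi\in\CC^\infty_c(B_{3/4},\R^N)$. Then $v$ is smooth in $B_{3/4}$ and
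\[
\sup_{B_{1/2}}|\nabla^2v|\leq c(n,N,\ell,\Lambda)\|\nabla v\|_{\LL^2(B_{3/4})}.
\]
\end{theorem}

\begin{theorem}[Campanato]\label{theo:Campanato}
Let $U\subseteq\Omega$ be open, $f\in\LL^2(\Omega)$, and $C,r>0$. If $\fint_{B(x,t)}|f-(f)_{x,t}|^2\dd y\leq Ct^{2\beta}$ for all balls $B(x,t)\subseteq U$ with $t\leq r$, then $f$ has a representative in $\CC^{0,\beta}_\loc(U)$.
\end{theorem}

\section{The regularity result}\label{sec:reg}

From now on $F$ and $u$ satisfy the hypotheses of Theorem \ref{theo:main}. We shall deduce the theorem from the following decay estimate.

\begin{proposition}\label{prop:decay}
Given a compact set $K\subset\Omega$ and $m>0$, there are $\tau\in(0,\frac14)$ and $0<\varepsilon<\min\{1,\operatorname{dist}(K,\partial\Omega)\}$ with the following property. If $x\in K$, $r<\varepsilon$, $|(u)_{x,r}|+|(\nabla u)_{x,r}|\leq m$ and $E(x,r)<\varepsilon$, then
\[
E(x,\tau r)\leq\tau E(x,r)+\varepsilon^{-1}r^{2\beta}.
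\]
\end{proposition}

\subsection{The blown-up sequence}
Fix $K$ and $m$. Consider any sequence of balls $B(x_j,r_j)\Subset\Omega$ with $x_j\in K$ for which the quantities
\[
u_j:=(u)_{x_j,r_j},\qquad z_j:=(\nabla u)_{x_j,r_j},\qquad\lambda_j:=E(x_j,r_j)^{1/2}
\]
satisfy
\begin{equation}\label{eq:blowup}
|u_j|+|z_j|\leq m,\qquad0<\lambda_j<1,\qquad\lambda_j\to0,\qquad r_j^{2\beta}=o(\lambda_j^2).
\end{equation}
The letter $c$ denotes constants that depend only on $K$, $m$ and the data in \ref{H0}--\ref{H4}, including $F$ and $G$. Constants $C$ may depend on further fixed objects, but never on $j$. The symbols $o$ and $O$ refer to the limit $j\to\infty$ with all other parameters fixed.

Define $w_j$ on $B_1$ by
\[
u(x_j+r_jy)=u_j+r_j\big(z_jy+w_j(y)\big).
\]
Then $(w_j)_{B_1}=0$ and $\fint_{B_1}V(\nabla w_j)^2\dd y=\lambda_j^2$. After passing to a subsequence, $(x_j,u_j,z_j)$ converges to some $(x_\infty,u_\infty,z_\infty)$ with $x_\infty\in K$, and
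\begin{equation}\label{eq:weak}
w_j/\lambda_j\to v\quad\text{weakly in }\WW^{1,2}(B_1,\R^N)\text{ and strongly in }\LL^2,\qquad\|\nabla v\|_{\LL^2(B_1)}\leq c.
\end{equation}
Fix $s>p$ such that $\WW^{1,p}(B_1)$ embeds in $\LL^s(B_1)$. The Poincar\'e--Sobolev inequality gives
\begin{equation}\label{eq:Sobolev}
\int_{\{|w_j|>1\}}(1+|w_j|^p)\dd y\leq2\int_{B_1}|w_j|^s\dd y\leq C\lambda_j^{2s/p}=o(\lambda_j^2).
\end{equation}

The rescaled integrand and its frozen version are
\begin{align*}
F_j(y,w,z)&:=F\big(x_j+r_jy,\,u_j+r_j(z_jy+w),\,z_j+z\big)-F(x_j,u_j,z_j)-F_z(x_j,u_j,z_j)[z],\\
f_j(z)&:=F_j(0,0,z).
\end{align*}
For $y\in B_1$ they satisfy
\begin{gather}
|F_j(y,w,z)|\leq c(1+|z|^p),\qquad|f_j(z)|\leq cV(z)^2,\label{eq:growth}\\
|F_j(y,w,z)-f_j(z)|\leq C_M\,r_j^{2\beta}(1+|z|^p)\qquad\text{if }|w|\leq M.\label{eq:holder}
\end{gather}
The first bound follows from \ref{H1} and \eqref{eq:Fz}. The second follows from the first if $|z|\geq1$, and from Taylor's formula and \ref{H0} if $|z|\leq1$. The third is \ref{H4} with base point $(x_j,u_j)$.

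Next, let $\varphi\in\WW^{1,p}_0(B_1,\R^N)$, and let $D\subseteq B_1$ be a measurable set outside which $\nabla\varphi=0$ almost everywhere. Then
\begin{align}
\ell\int_{B_1}V(\nabla\varphi)^2\dd y&\leq\int_{B_1}f_j(\nabla\varphi)\dd y,\label{eq:qc}\\
\ell_G\int_D|\nabla\varphi|^p\dd y&\leq\int_DF_j(y,w_j,\nabla\varphi)\dd y+c\,\Leb(D).\label{eq:coercive}
\end{align}
Indeed, $\int_{B_1}\nabla\varphi\dd y=0$, so \eqref{eq:qc} is \ref{H2}. For \eqref{eq:coercive}, note that
\[
F_j(y,w,z)+c\geq G(z_j+z)-G(z_j)-F_z(x_j,u_j,z_j)[z].
\]
The right-hand side vanishes at $z=0$. For $z=\nabla\varphi$ it therefore has the same integral over $D$ as over $B_1$, and \ref{H3} applies.

The next lemma is the only place where $q$ plays a role.

\begin{lemma}[Admissible variations]\label{lem:admissible}
Let $\eta\in\CC^\infty_c(B_1)$ with $0\leq\eta\leq1$, and let $\phi\in\CC^\infty_c(B_1,\R^N)$. Let $\Psi\colon\R^N\to\R^N$ be either the identity or a smooth Lipschitz map vanishing near the origin. Put $\varphi_j:=\eta\,\Psi(w_j)+\lambda_j\phi$. Then, for all large $j$,
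\[
\int_{B_1}F_j(y,w_j,\nabla w_j)\dd y\leq\int_{B_1}F_j(y,w_j-\varphi_j,\nabla w_j-\nabla\varphi_j)\dd y.
\]
\end{lemma}

\begin{proof}
The map $\tilde\varphi_j(x):=r_j\varphi_j((x-x_j)/r_j)$, extended by zero, has compact support in $\Omega$ and belongs to $\WW^{1,p}\cap\WW^{1,q}$. Since $\int_{B_1}\nabla\varphi_j\dd y=0$, the claim is the inequality $\mathcal F(u)\leq\mathcal F(u-\tilde\varphi_j)$ after a change of variables. So it suffices to check that $\|\nabla\tilde\varphi_j\|_{\LL^q}<\delta$ for large $j$.

Let $q<\infty$. We have $|\nabla\varphi_j|\leq C(1+|w_j|+|\nabla w_j|)$, so Poincar\'e's inequality yields
\[
\|\nabla\tilde\varphi_j\|_{\LL^q}^q\leq Cr_j^n\int_{B_1}(1+|\nabla w_j|^q)\dd y\leq C\int_{B(x_j,r_j)}(1+|\nabla u|^q)\dd x.
\]
This tends to zero because $x_j\in K$, $r_j\to0$ and $\nabla u\in\LL^q_\loc$.

Let $q=\infty$. By \eqref{eq:osc}, $\limsup_j\|\nabla w_j\|_{\LL^\infty}<\delta$. Thus, for large $j$, the $w_j$ have a common Lipschitz constant. As they tend to zero in $\LL^2$, they tend to zero uniformly. For large $j$, the map $\Psi(w_j)$ is therefore either $w_j$ or $0$. In both cases
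\[
\|\nabla\tilde\varphi_j\|_{\LL^\infty}\leq\|\nabla w_j\|_{\LL^\infty}+C\big(\|w_j\|_{\LL^\infty}+\lambda_j\big),
\]
which is less than $\delta$ for large $j$.
\end{proof}

\subsection{Freezing the lower order terms}
We first show that the large values of $w_j$ carry little energy. This is our only use of \eqref{eq:coercive}, and hence of \ref{H3}.

\begin{lemma}\label{lem:tail}
For $k\in\mathbb N$, let $H_{j,k}:=B_{3/4}\cap\{|w_j|\geq2^{k+1}\}$. Then
\[
\limsup_{j\to\infty}\lambda_j^{-2}\int_{H_{j,k}}|\nabla w_j|^p\dd y\leq\frac ck.
\]
\end{lemma}

\begin{proof}
Take a family $\eta_1,\dots,\eta_k$ of cut-offs between $B_{3/4}$ and $B_1$. Fix, once and for all, a smooth map $\Psi$ with $\Psi(w)=0$ for $|w|\leq1$ and $\Psi(w)=w$ for $|w|\geq2$. The maps $\Psi_i(w):=2^i\Psi(2^{-i}w)$ all have the same Lipschitz constant. For $1\leq i\leq k$ put
\[
\varphi:=\eta_i\Psi_i(w_j),\qquad D:=\{\eta_i>0\}\cap\{|w_j|>2^i\},\qquad T_i:=S_i\cup\{2^i<|w_j|<2^{i+1}\}.
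\]
By the chain rule, the following hold almost everywhere:
\begin{itemize}
\item $\varphi=0$ and $\nabla\varphi=0$ outside $D$;
\item $\varphi=w_j$ and $\nabla\varphi=\nabla w_j$ in $D\setminus T_i$, and this set contains $H_{j,k}$;
\item $|\nabla\varphi|\leq c|\nabla w_j|+C_k|w_j|$ in $B_1$.
\end{itemize}
By the first property, the inequality of Lemma \ref{lem:admissible} holds for $\varphi$ with both integrals restricted to $D$. Adding it to \eqref{eq:coercive}, we find for large $j$ that
\begin{multline*}
\ell_G\int_{H_{j,k}}|\nabla w_j|^p\dd y\leq c\,\Leb(D)\\
+\int_D\Big[F_j(y,w_j,\nabla\varphi)-F_j(y,w_j,\nabla w_j)+F_j(y,w_j-\varphi,\nabla w_j-\nabla\varphi)\Big]\dd y.
\end{multline*}
On $D\setminus T_i$ the bracket equals $F_j(y,0,0)\leq c$. On $D\cap T_i$ it is at most $c|\nabla w_j|^p+C_k(1+|w_j|^p)$, by \eqref{eq:growth}. Since $D\subseteq\{|w_j|>1\}$, estimate \eqref{eq:Sobolev} gives
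\[
\ell_G\int_{H_{j,k}}|\nabla w_j|^p\dd y\leq c\int_{T_i}|\nabla w_j|^p\dd y+o(\lambda_j^2).
\]
Now sum over $i=1,\dots,k$. No point lies in more than two of the sets $T_i$, so the right-hand sides add up to at most $c\lambda_j^2+o(\lambda_j^2)$. Dividing by $k\ell_G\lambda_j^2$ finishes the proof.
\end{proof}

It follows that $w_j$ almost minimizes the frozen functional among the competitors that we need.

\begin{lemma}\label{lem:frozen}
Let $\eta\in\CC^\infty_c(B_{3/4})$ with $0\leq\eta\leq1$, let $\phi\in\CC^\infty_c(B_{3/4},\R^N)$, and put $\varphi_j:=\eta w_j+\lambda_j\phi$. Then
\[
\int_{B_1}\big[f_j(\nabla w_j)-f_j(\nabla w_j-\nabla\varphi_j)\big]\dd y\leq o(\lambda_j^2).
\]
\end{lemma}

\begin{proof}
Write $R_j(y,w,z):=|F_j(y,w,z)-f_j(z)|$. By Lemma \ref{lem:admissible}, for large $j$ the left-hand side is at most
\[
I_j:=\int_{B_{3/4}}\big[R_j(y,w_j,\nabla w_j)+R_j(y,w_j-\varphi_j,\nabla w_j-\nabla\varphi_j)\big]\dd y.
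\]
We have $|\varphi_j|\leq|w_j|+C$ and $|\nabla\varphi_j|\leq|\nabla w_j|+C(1+|w_j|)$. Fix $k\in\mathbb N$. On $B_{3/4}\setminus H_{j,k}$ the integrand is at most $C_kr_j^{2\beta}(1+|\nabla w_j|^p)$, by \eqref{eq:holder}. This set contributes $o(\lambda_j^2)$, by \eqref{eq:blowup}. On $H_{j,k}$ the integrand is at most $C(1+|w_j|^p+|\nabla w_j|^p)$, by \eqref{eq:growth}, with $C$ independent of $k$. Hence \eqref{eq:Sobolev} and Lemma \ref{lem:tail} give $\limsup_j\lambda_j^{-2}I_j\leq C/k$. Let $k\to\infty$.
\end{proof}

\subsection{Linearization of the problem}
Put
\[
\A:=F_{zz}(x_\infty,u_\infty,z_\infty),\qquad g_j(z):=f_j(z)-\tfrac12\A[z,z].
\]
Then $|\A|\leq c$ and \eqref{eq:elliptic} holds. Shifts of size $\lambda_j$ have a negligible effect on the remainder $g_j$.

\begin{lemma}\label{lem:shift}
Let $U\subseteq B_1$ be a ball. Let $Z_j,\xi\colon U\to\R^{N\times n}$ be measurable, with $\xi$ bounded and $\int_UV(Z_j)^2\dd y=O(\lambda_j^2)$. Then
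\[
\int_U|g_j(Z_j+\lambda_j\xi)-g_j(Z_j)|\dd y=o(\lambda_j^2).
\]
\end{lemma}

\begin{proof}
Let $\kappa>0$. By continuity of $F_{zz}$ there is $\sigma>0$ such that $|g_j''(z)|\leq\kappa$ for $|z|\leq\sigma$ and large $j$. Moreover $g_j'(0)=0$, and $|g_j'(z)|\leq c(1+|z|^{p-1})$ by \eqref{eq:Fz}. Treating $|z|\leq\sigma$ and $|z|>\sigma$ separately, we get
\[
|g_j'(z)|\leq\kappa|z|+C_\kappa V(z)^2\qquad\text{for all $z$ and all large $j$.}
\]
Put $t_j:=|Z_j|+\lambda_j\|\xi\|_{\LL^\infty}$, so that $\int_UV(t_j)^2\dd y=O(\lambda_j^2)$ and $\int_Ut_j\dd y=O(\lambda_j)$. By the mean value theorem, the integral in the statement is at most
\[
\lambda_j\|\xi\|_{\LL^\infty}\int_U\big(\kappa t_j+C_\kappa V(t_j)^2\big)\dd y\leq C\kappa\lambda_j^2+O(\lambda_j^3),
\]
with $C$ independent of $\kappa$. Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

We can now identify the limit $v$. Let $\phi\in\CC^\infty_c(B_{3/4},\R^N)$, and apply Lemma \ref{lem:frozen} with $\eta=0$. By Lemma \ref{lem:shift} we may replace $f_j(z)$ there by $\frac12\A[z,z]$. Dividing by $\lambda_j^2$ and using \eqref{eq:weak}, we obtain
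\[
\int_{B_1}\A[\nabla v,\nabla\phi]\dd y\leq\frac12\int_{B_1}\A[\nabla\phi,\nabla\phi]\dd y.
\]
Replace $\phi$ by $\pm t\phi$, divide by $t$ and let $t\downarrow0$. This gives
\begin{equation}\label{eq:harmonic}
\int_{B_{3/4}}\A[\nabla v,\nabla\phi]\dd y=0,
\end{equation}
which extends by density to all $\phi\in\WW^{1,2}_0(B_{3/4},\R^N)$. By Theorem \ref{theo:linear} and \eqref{eq:weak}, $v$ is smooth in $B_{3/4}$ and
\begin{equation}\label{eq:vsmooth}
\sup_{B_{1/2}}|\nabla^2v|\leq c.
\end{equation}

\subsection{Strong convergence and decay of the excess}
The last lemma repeats the pattern of Lemma \ref{lem:tail}, with \eqref{eq:qc} in place of \eqref{eq:coercive}.

\begin{lemma}\label{lem:strong}
The maps $e_j:=w_j-\lambda_jv$ satisfy $\displaystyle\int_{B_{1/4}}V(\nabla e_j)^2\dd y=o(\lambda_j^2)$.
\end{lemma}

\begin{proof}
Both $v$ and $\nabla v$ are bounded on $B_{1/2}$, and $V(e_j)^2\leq2|e_j|^2+|e_j|^s$. Hence \eqref{eq:weak} and \eqref{eq:Sobolev} imply
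\begin{equation}\label{eq:ej}
\int_{B_{1/2}}V(\nabla e_j)^2\dd y\leq C\lambda_j^2,\qquad\int_{B_{1/2}}V(e_j)^2\dd y=o(\lambda_j^2).
\end{equation}
Take a family $\eta_1,\dots,\eta_k$ of cut-offs between $B_{1/4}$ and $B_{1/2}$. Fix $i$ and put
\[
\varphi_j:=\eta_ie_j=\eta_iw_j-\lambda_j\eta_iv.
\]
Lemma \ref{lem:frozen} applies to $\varphi_j$, because $\eta_iv$ is smooth. By \eqref{eq:ej}, Lemma \ref{lem:shift} applies on $B_{1/2}$ with $\xi=\nabla v$, both to $Z_j=\nabla e_j$ and to $Z_j=\nabla e_j-\nabla\varphi_j$. Writing $f_j=g_j+\frac12\A[\cdot,\cdot]$ and expanding the quadratic part, we get
\begin{multline*}
\int_{B_{1/2}}\big[f_j(\nabla e_j)-f_j(\nabla e_j-\nabla\varphi_j)\big]\dd y\\
=\int_{B_{1/2}}\big[f_j(\nabla w_j)-f_j(\nabla w_j-\nabla\varphi_j)\big]\dd y-\lambda_j\int_{B_{1/2}}\A[\nabla v,\nabla\varphi_j]\dd y+o(\lambda_j^2).
\end{multline*}
By Lemma \ref{lem:frozen} and \eqref{eq:harmonic}, the right-hand side is at most $o(\lambda_j^2)$. Together with \eqref{eq:qc}, this yields
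\[
\ell\int_{B_{1/4}}V(\nabla e_j)^2\dd y\leq\int_{B_{1/2}}\Big[f_j(\nabla\varphi_j)-f_j(\nabla e_j)+f_j(\nabla e_j-\nabla\varphi_j)\Big]\dd y+o(\lambda_j^2).
\]
Outside $S_i$ the bracket vanishes, since there $\nabla\varphi_j$ is either $0$ or $\nabla e_j$, and $f_j(0)=0$. On $S_i$ it is at most $cV(\nabla e_j)^2+C_kV(e_j)^2$, by \eqref{eq:growth}. So, by \eqref{eq:ej},
\[
\ell\int_{B_{1/4}}V(\nabla e_j)^2\dd y\leq c\int_{S_i}V(\nabla e_j)^2\dd y+o(\lambda_j^2).
\]
The sets $S_i\subset B_{1/2}$ are disjoint. Summing over $i$ and using \eqref{eq:ej} again, we find
\[
\limsup_{j\to\infty}\lambda_j^{-2}\int_{B_{1/4}}V(\nabla e_j)^2\dd y\leq\frac Ck
\]
with $C$ independent of $k$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $\tau\in(0,\frac14)$. Along the subsequence chosen above, \eqref{eq:mean}, Lemma \ref{lem:strong} and \eqref{eq:vsmooth} give
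\begin{equation}\label{eq:limitdecay}
\begin{aligned}
E(x_j,\tau r_j)&\leq c\fint_{B_\tau}V\big(\nabla w_j-\lambda_j\nabla v(0)\big)^2\dd y\\
&\leq c\fint_{B_\tau}V(\nabla e_j)^2\dd y+c\,\lambda_j^2\fint_{B_\tau}V\big(\nabla v-\nabla v(0)\big)^2\dd y\\
&\leq o(\lambda_j^2)+c_*\tau^2\lambda_j^2.
\end{aligned}
\end{equation}
The constant $c_*$ depends neither on $\tau$ nor on the sequence satisfying \eqref{eq:blowup}. Fix $\tau\in(0,\frac14)$ with $c_*\tau<1$.

Suppose that, for this $\tau$, the proposition fails with $\varepsilon=1/j$ for every large $j$. Then there are $x_j\in K$ and $r_j<1/j$ such that, in the notation above, $|u_j|+|z_j|\leq m$, $\lambda_j^2<1/j$, and
\begin{equation}\label{eq:contra}
E(x_j,\tau r_j)>\tau\lambda_j^2+j\,r_j^{2\beta}.
\end{equation}
By \eqref{eq:trivial}, $j\,r_j^{2\beta}<2^p\tau^{-n}\lambda_j^2$. So \eqref{eq:blowup} holds, and therefore \eqref{eq:limitdecay} holds along a subsequence. Since $c_*\tau^2<\tau$, this contradicts \eqref{eq:contra}.
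\end{proof}

It remains to carry out the usual iteration. As $\tau<\tau^{2\beta}$, it leads directly to the exponent $\beta$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Lebesgue's differentiation theorem shows that $\Leb(\Omega\setminus\Omega_0)=0$. Let $x_0\in\Omega_0$. Choose a closed ball $K\subset\Omega$ centred at $x_0$ and a number
\[
m>1+\limsup_{r\to0}\big(|(u)_{x_0,r}|+|(\nabla u)_{x_0,r}|\big).
\]
Take $\tau$ and $\varepsilon$ from Proposition \ref{prop:decay}, and let $\sigma\in(0,\varepsilon)$ be a small number to be fixed below. By the definition of $\Omega_0$, there is $r<\sigma$ such that
\begin{equation}\label{eq:start}
|(u)_{x,r}|+|(\nabla u)_{x,r}|<m-1,\qquad E(x,r)<\sigma,\qquad\varepsilon^{-1}r^{2\beta}<(\tau^{2\beta}-\tau)\sigma
\end{equation}
at $x=x_0$. By continuity in $x$, \eqref{eq:start} holds for all $x$ in an open ball $U\subset K$ centred at $x_0$. Put $t_k:=\tau^kr$. We claim that, for all $x\in U$ and $k\geq0$,
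\begin{equation}\label{eq:induction}
|(u)_{x,t_k}|+|(\nabla u)_{x,t_k}|\leq m,\qquad E(x,t_k)\leq\sigma\tau^{2\beta k}.
\end{equation}

This is true for $k=0$. Assume it for the indices $0,\dots,k$. Then Proposition \ref{prop:decay} and \eqref{eq:start} give
\[
E(x,t_{k+1})\leq\big(\tau\sigma+\varepsilon^{-1}r^{2\beta}\big)\tau^{2\beta k}\leq\sigma\tau^{2\beta(k+1)}.
\]
For $i\leq k$, the inequalities of Cauchy--Schwarz and Poincar\'e give
\begin{align*}
|(\nabla u)_{x,t_{i+1}}-(\nabla u)_{x,t_i}|&\leq\tau^{-n}E(x,t_i)^{1/2}\leq\tau^{-n}\sigma^{1/2}\tau^{\beta i},\\
|(u)_{x,t_{i+1}}-(u)_{x,t_i}|&\leq c\,\tau^{-n}t_i\fint_{B(x,t_i)}|\nabla u|\dd y\leq c\,\tau^{-n}(m+1)\sigma\tau^i.
\end{align*}
We fix $\sigma$, depending only on $c$, $n$, $m$, $\beta$, $\tau$ and $\varepsilon$, so small that the sum of both right-hand sides over all $i\geq0$ is at most $1$. The first inequality in \eqref{eq:start} then yields the first inequality in \eqref{eq:induction} for $k+1$. This proves the claim.

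Given $t\in(0,r]$, choose $k$ with $t_{k+1}<t\leq t_k$. By \eqref{eq:trivial} and \eqref{eq:induction},
\[
E(x,t)\leq2^p\tau^{-n}E(x,t_k)\leq2^p\tau^{-n-2\beta}\sigma\,(t/r)^{2\beta}\qquad\text{for all }x\in U.
\]
Theorem \ref{theo:Campanato}, applied to $\nabla u$, shows that $u\in\CC^{1,\beta}_\loc(U,\R^N)$. In particular $U\subseteq\Omega_0$. Hence $\Omega_0$ is open and $u\in\CC^{1,\beta}_\loc(\Omega_0,\R^N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF87} E.~Acerbi and N.~Fusco: A regularity theorem for minimizers of quasiconvex integrals. \textit{Arch. Rational Mech. Anal.} \textbf{99} (1987), 261--281.

\bibitem{BGIK} M.~B\"arlin, F.~Gmeineder, C.~Irving and J.~Kristensen: $\mathcal A$-harmonic approximation and partial regularity, revisited. arXiv:2212.12821.

\bibitem{BDV96} A.~Braides, A.~Defranceschi and E.~Vitali: Homogenization of free discontinuity problems. \textit{Arch. Rational Mech. Anal.} \textbf{135} (1996), 297--356.

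\bibitem{JCC2017} J.~Campos~Cordero: Boundary regularity and sufficient conditions for strong local minimizers. \textit{J. Funct. Anal.} \textbf{272} (2017), 4513--4587.

\bibitem{JCC2021} J.~Campos~Cordero: Partial regularity for local minimizers of variational integrals with lower order terms. arXiv:2108.08869.

\bibitem{DKMS} C.~De~Filippis, J.~Kristensen, G.~Mingione and A.~Strong: The singular set of minima of multiple integrals. arXiv:2609.11546.

\bibitem{DG75} E.~De~Giorgi: Sulla convergenza di alcune successioni d'integrali del tipo dell'area. \textit{Rend. Mat.} (6) \textbf{8} (1975), 277--294.

\bibitem{Eva86} L.~C.~Evans: Quasiconvexity and partial regularity in the calculus of variations. \textit{Arch. Rational Mech. Anal.} \textbf{95} (1986), 227--252.

\bibitem{EG87} L.~C.~Evans and R.~F.~Gariepy: Blow-up, compactness and partial regularity in the calculus of variations. \textit{Indiana Univ. Math. J.} \textbf{36} (1987), 361--371.

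\bibitem{FM92} I.~Fonseca and S.~M\"uller: Quasi-convex integrands and lower semicontinuity in $L^1$. \textit{SIAM J. Math. Anal.} \textbf{23} (1992), 1081--1098.

\bibitem{FH85} N.~Fusco and J.~Hutchinson: $C^{1,\alpha}$ partial regularity of functions minimising quasiconvex integrals. \textit{Manuscripta Math.} \textbf{54} (1985), 121--143.

\bibitem{Gia} M.~Giaquinta: \textit{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Annals of Mathematics Studies \textbf{105}, Princeton University Press, 1983.

\bibitem{GiaqMod86} M.~Giaquinta and G.~Modica: Partial regularity of minimizers of quasiconvex integrals. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{3} (1986), 185--208.

\bibitem{Giusti} E.~Giusti: \textit{Direct methods in the calculus of variations}. World Scientific, River Edge, NJ, 2003.

\bibitem{Ham07} C.~Hamburger: Optimal partial regularity of minimizers of quasiconvex variational integrals. \textit{ESAIM Control Optim. Calc. Var.} \textbf{13} (2007), 639--656.

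\bibitem{Irv} C.~Irving: Partial regularity for minima of higher-order quasiconvex integrands with natural Orlicz growth. arXiv:2111.14740.

\bibitem{KT} J.~Kristensen and A.~Taheri: Partial regularity of strong local minimizers in the multi-dimensional calculus of variations. \textit{Arch. Ration. Mech. Anal.} \textbf{170} (2003), 63--89.

\bibitem{MS03} S.~M\"uller and V.~\v{S}ver\'ak: Convex integration for Lipschitz mappings and counterexamples to regularity. \textit{Ann. of Math.} \textbf{157} (2003), 715--742.

\bibitem{ScSc} S.~Schemm and T.~Schmidt: Partial regularity of strong local minimizers of quasiconvex integrals with $(p,q)$-growth. \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{139} (2009), 595--621.

\bibitem{Sch09} T.~Schmidt: A simple partial regularity proof for minimizers of variational integrals. \textit{NoDEA Nonlinear Differential Equations Appl.} \textbf{16} (2009), 109--129.

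\end{thebibliography}

\end{document}
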